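\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hs}{\mathcal H}
\newcommand{\En}{\mathcal E}
\newcommand{\Al}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Optimality of canonical tight frames and recurrence of the Gram matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janssen and Strohmer proved that the canonical tight window is the normalized
tight window closest to a given Gabor frame window. We drop the Gabor
structure from both frames and ask whether another normalized tight frame can
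be at least as close as the canonical one at every index. We decide this for
every frame whose frame operator has essential lower bound different from $1$.
The canonical frame cannot be improved if and only if this bound exceeds $1$
and the random walk defined by the Gram matrix is recurrent. For Riesz bases
and orthonormal competitors, recurrence alone is the criterion. The possible
gains are described, up to constants, by a Hardy inequality. We deduce a
version of the Janssen--Strohmer theorem for arbitrary sets of time-frequency
shifts. For Gabor frames in $L^2(\R^d)$ with a Schwartz window and lower bound
greater than $1$, the canonical tight frame can be improved exactly when
$d\ge2$.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $\Hs$ be an infinite-dimensional complex Hilbert space. A countable family
$(g_j)_{j\in J}$ in $\Hs$ is a \emph{frame} with bounds $A,B>0$ if its frame
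operator $Sf=\sum_j\ip{f}{g_j}g_j$ satisfies $AI\le S\le BI$. It is
\emph{normalized tight} if $S=I$. Every frame has a \emph{canonical tight
frame}
\[
h^0_j=S^{-1/2}g_j,\qquad j\in J,
\]
which for a Riesz basis is the orthonormal basis of L\"owdin~\cite{Low}.
Our main examples are the \emph{Gabor frames} $(g,\Lambda)$ for $L^2(\R^d)$,
where $\Lambda\subset\R^{2d}$ and
\[
g_\lambda=\pi(\lambda)g\quad(\lambda\in\Lambda),\qquad
\pi(x,\omega)g(t)=e^{2\pi i\omega\cdot t}g(t-x).
\]
If $\Lambda$ is a lattice, the canonical tight frame is the Gabor frame with
window $S^{-1/2}g$. For $\Lambda=a\Z\times b\Z$, Janssen and
Strohmer~\cite{JS} proved that
\begin{equation}\label{JS}
\|g-S^{-1/2}g\|\le\|g-h\|\le\|g+S^{-1/2}g\|
\end{equation}
whenever $(h,\Lambda)$ is normalized tight. Han~\cite{Han1,Han2} extended the
minimization result, with uniqueness, to frames generated by projective
representations of countable groups.

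In these theorems both frames are generated by the same group of operators. We
study the problem without any such structure. The total error
$\sum_j\|g_j-h_j\|^2$ is usually infinite, so we compare index by index. The
\emph{gain} of a normalized tight frame $(h_j)$ for $\Hs$ is the sequence
\begin{equation}\label{gain}
\gamma_j=\|g_j-h^0_j\|^2-\|g_j-h_j\|^2 .
\end{equation}
We call $(h^0_j)$ \emph{optimal} in a class of normalized tight frames if no
other member of the class has $\gamma_j\ge0$ for all $j$. For two Gabor frames
on one lattice the gain is constant, and optimality means that $S^{-1/2}g$ is
the unique nearest window.

Two vectors suffice to show the mechanism. Let $g_1=(1,\eta)$ and
$g_2=(\eta,1)$ with $0<\eta<1$, so that $(h^0_j)$ is the standard basis.
Rotating it by an angle $\theta$ gives
\begin{equation}\label{two}
\gamma_1=2\eta\sin\theta-2(1-\cos\theta),\qquad
\gamma_2=-2\eta\sin\theta-2(1-\cos\theta).
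\end{equation}
Thus accuracy can be transferred between non-orthogonal vectors, with a loss
that is quadratic in the amount transferred. To gain at all indices one has to
bring accuracy in from infinity, like a current through an electrical network
with conductances $|\ip{g_j}{g_k}|^2$. Flows of finite energy from infinity
characterize transient networks~\cite{Lyo}, and bounded flows with a uniform
gain characterize non-amenable spaces~\cite{BW}. We show that this analogy
gives the correct answer.

For Gabor frames the answer depends on the dimension. In every dimension,
\eqref{JS} has an averaged version for all windows and all sets $\Lambda$. Now
normalize the window so that $A>1$. If $d=1$ and $tg,\omega\hat g\in L^2$, then
the canonical tight frame is optimal among all normalized tight frames. This
fails under slightly weaker decay, and it fails for every Schwartz window when
$d\ge2$.

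Subsection~\ref{ss:energy} introduces recurrence and Hardy weights.
Section~\ref{s:main} treats general frames. Section~\ref{s:gabor} contains the
averaged theorem for Gabor frames and the case $d=1$, and
Section~\ref{s:high} the case $d\ge2$.

\subsection{The energy form of a frame}\label{ss:energy}

Let $Cf=(\ip{f}{g_j})_j$ be the analysis operator and put
\[
U=CS^{-1/2},\qquad P=UU^*,\qquad G=CC^*=USU^* .
\]
Then $U:\Hs\to\ell^2(J)$ is an isometry, $G$ is the Gram matrix, and
$h^0_j=U^*e_j$, where $(e_j)$ is the standard basis. We write $\|\cdot\|_2$ and
$\ip{\cdot}{\cdot}_2$ for the Hilbert--Schmidt norm and inner product, and
$x_\pm=\max(\pm x,0)$. The letter $c$ stands for positive constants that may
change from line to line.

A \emph{test sequence} is a finitely supported $\phi:J\to[0,\infty)$, which we
identify with a diagonal operator. For a bounded self-adjoint matrix $M$ set
\[
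\En_M(\phi)=\|[\phi,M]\|_2^2=\sum_{j,k}|M_{jk}|^2(\phi_j-\phi_k)^2 .
\]
We call $M$ \emph{recurrent} if there are test sequences $\phi^{(n)}\le1$ with
$\phi^{(n)}\to1$ pointwise and $\En_M(\phi^{(n)})\to0$, and \emph{transient}
otherwise. This is the classical criterion for recurrence of the random walk
that jumps from $j$ to $k$ with probability proportional to $|M_{jk}|^2$,
see~\cite{Woe}. For related uses of commutator norms see~\cite{Voi}. A real
sequence $w$ is a \emph{Hardy weight} for $M$ if
\[
\sum_j w_j\phi_j^2\le\En_M(\phi)\qquad\text{for all test sequences }\phi .
\]

\begin{lemma}\label{le:basic}
\begin{itemize}
\item[(a)] Let $M$ be a bounded self-adjoint operator, and let $f$ have
Lipschitz constant $l$ on its spectrum. Then $\|[Y,f(M)]\|_2\le l\|[Y,M]\|_2$
for every Hilbert--Schmidt operator $Y$.
\item[(b)] A matrix is transient if and only if it has a Hardy weight $w\ge0$
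with $w\ne0$.
\item[(c)] Recurrence is preserved by self-adjoint Hilbert--Schmidt
perturbations.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Left and right multiplication by $M$ are commuting self-adjoint operators
on the Hilbert--Schmidt class. Apply the spectral theorem to this pair.

(b) Such a weight excludes recurrence. If there is none, then for every $j$
there are test sequences with $\phi_j=1$ and arbitrarily small energy.
Truncation at height $1$ does not increase the energy, and the energy of a
maximum is at most the sum of the energies. Taking maxima over finite sets of
indices gives recurrence.

(c) We have $\phi^{(n)}\to I$ strongly, so $\|[\phi^{(n)},Y]\|_2\to0$ for every
Hilbert--Schmidt $Y$.
\end{proof}

\section{Canonical tight frames and the Hardy inequality}\label{s:main}

Let $A_e$ be the least point of the essential spectrum of $S$, and let
$\rho=(I-S^{1/2})_+$.

\begin{theorem}\label{th:main}
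Let $(g_j)$ be a frame for $\Hs$.
\begin{itemize}
\item[(a)] Suppose $A_e\ne1$. Then $(h^0_j)$ is optimal among all normalized
tight frames if and only if $A_e>1$ and $G$ is recurrent.
\item[(b)] Suppose $(g_j)$ is a Riesz basis. Then $(h^0_j)$ is optimal among
all orthonormal bases if and only if $G$ is recurrent.
\item[(c)] Let $G$ be recurrent and let $(h_j)$ be a normalized tight frame.
Assume that
\begin{equation}\label{adm}
\|\rho\|_2<\infty\qquad\text{or}\qquad\|h_j\|\ge\|h^0_j\|\ \text{ for all }j .
\end{equation}
Then, with both sides allowed to be infinite,
\begin{equation}\label{balance}
\sum_j(\gamma_j)_-=\sum_j(\gamma_j)_++\sum_j\|S^{1/4}(h_j-h^0_j)\|^2 .
\end{equation}
\end{itemize}
When optimality fails in (a) or (b), some competitor has $\gamma\ge0$ and
$\gamma\ne0$.
\end{theorem}

The second theorem says how much can be gained.

\begin{theorem}\label{th:hardy}
\begin{itemize}
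\item[(a)] Let $A>1$. For every normalized tight frame, $4\gamma$ is a Hardy
weight for $G$. Conversely, for every Hardy weight $w$ for $G$ there is a
normalized tight frame with
\[
\gamma_j\ge\frac{(1-A^{-1/2})^2}{64B^{3/2}}\,w_j\qquad\text{for all }j .
\]
\item[(b)] Let $(g_j)$ be a Riesz basis. For every orthonormal basis,
$4A^{3/2}\gamma$ is a Hardy weight for $G$. Conversely, for every Hardy weight
$w$ for $G$ there is an orthonormal basis with $32B^{3/2}\gamma\ge w$.
\end{itemize}
\end{theorem}

The proofs occupy Subsections~\ref{ss:rec}--\ref{ss:small}.

In finite dimensions, optimality of the canonical tight frame follows from the
inequality of Fan and Hoffman~\cite{FH}. Frank, Paulsen and
Tiballi~\cite{FPT} extended this to infinite frames with
$\sum_j\|g_j-h^0_j\|^2<\infty$. Under the same assumption,
Chiumiento~\cite{Chi} found the minimizers among normalized tight frames for
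arbitrary subspaces. This assumption forces $A_e=1$, and it excludes all Gabor
frames on lattices except the normalized tight ones. The results
of~\cite{JS,Han1,Han2,JHM} need no summability, but they require both frames to
have the same group structure. Theorem~\ref{th:main} needs neither. Its proof
develops the finite section argument of~\cite{JS}, with arbitrary weights in
place of sections and an explicit bound for the error.

For each frame, part (a) covers $(tg_j)$ for all $t>0$ except
$t=A_e^{-1/2}$. When $A_e=1$ our answer is incomplete. The proof shows that
$\|\rho\|_2<\infty$ together with recurrence of $G$ is then sufficient, and
that $\|\rho\|_2<\infty$ together with recurrence of $G^{1/2}-P$ is necessary.

\subsection{The problem in the recurrent case}\label{ss:rec}

Let $V$ be the analysis operator of a normalized tight frame $(h_j)$. Put
$K=V-U$, so that $K^*e_j=h_j-h^0_j$, and let $\nu_j=\|h_j\|^2-\|h^0_j\|^2$. For
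a test sequence $\phi$ put
\[
\psi=U^*\phi U,\qquad\beta=\phi U-U\psi=(I-P)\phi U .
\]
Decomposing $\ell^2(J)$ into the range and the kernel of $P$, we find
\begin{equation}\label{blocks}
\En_G(\phi)=\|[\psi,S]\|_2^2+2\|\beta S\|_2^2 .
\end{equation}

\begin{lemma}\label{le:local}
The following estimates hold, with $c$ independent of $\phi$ and $(h_j)$.
\begin{itemize}
\item[(i)] If $0<s\le\sqrt A$, then
$\sum_j\phi_j^2\big(\gamma_j+(1-s)\nu_j\big)\le\En_G(\phi)/(4s^3)$.
\item[(ii)] If \eqref{adm} holds and $\phi\le1$, then
$\sum_j\phi_j^2\gamma_j+c^{-1}\|\phi K\|_2^2\le c\,(1+\En_G(\phi))$.
\item[(iii)] With $\eps(\phi)=\En_G(\phi)^{1/2}+\|\phi K-K\psi\|_2$,
\[
\Big|\sum_j\phi_j^2\big(\gamma_j+\|S^{1/4}(h_j-h^0_j)\|^2\big)\Big|
\le c\,\eps(\phi)\big(\eps(\phi)+\|\phi K\|_2\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $g_j=S^{1/2}h^0_j$, expanding the norms gives, for every real $s$,
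\begin{equation}\label{expand}
\sum_j\phi_j^2\big(\gamma_j+(1-s)\nu_j\big)
=2\Re\ip{\phi K}{\phi U(S^{1/2}-sI)}_2-s\|\phi K\|_2^2 .
\end{equation}
For a bounded self-adjoint $X$ on $\Hs$ let
\[
L=\phi UX-UX\psi=U[\psi,X]+\beta X,\qquad
\|L\|_2^2=\|[\psi,X]\|_2^2+\|\beta X\|_2^2 .
\]
If $X$ is a Lipschitz function of $S$, then \eqref{blocks} and
Lemma~\ref{le:basic}(a) give
\begin{equation}\label{Lbound}
\|L\|_2+\|\beta\|_2\le c\,\En_G(\phi)^{1/2}.
\end{equation}
We have $\phi^2UX=\phi L+\beta X\psi+U\psi X\psi$. Also
$U^*K+K^*U=-K^*K$, because $V^*V=I$. Hence
\begin{equation}\label{key}
2\Re\ip{\phi K}{\phi UX}_2
=2\Re\ip{\phi K}{L}_2+2\Re\ip{K\psi}{\beta X}_2-\ip{K\psi}{K\psi X}_2 .
\end{equation}
When $X\ge0$, completing the square in $K\psi X^{1/2}$ yields
\begin{equation}\label{key2}
2\Re\ip{\phi K}{\phi UX}_2\le2\Re\ip{\phi K}{L}_2+\|\beta X^{1/2}\|_2^2 .
\end{equation}

(i) Take $X=S^{1/2}-sI\ge0$. By \eqref{expand} and \eqref{key2},
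\begin{multline}\label{square}
\sum_j\phi_j^2\big(\gamma_j+(1-s)\nu_j\big)+s\|\phi K-s^{-1}L\|_2^2
\le s^{-1}\|L\|_2^2+\|\beta X^{1/2}\|_2^2\\
=s^{-1}\Big(\|[\psi,S^{1/2}]\|_2^2+\tr\big(\beta(S-sS^{1/2})\beta^*\big)\Big)
\le\frac{\En_G(\phi)}{4s^3}.
\end{multline}
The last step uses \eqref{blocks}, the Lipschitz constant $1/(2s)$ of the
square root on $[s^2,\infty)$, and the inequality $t^2-st\le t^4/(2s^2)$ for
$t\ge s$.

(ii) If all $\nu_j\ge0$, use \eqref{square} with $s=\min(1,\sqrt A)$, together
with \eqref{Lbound}. If $\|\rho\|_2<\infty$, take $s=1$ and
$X=(S^{1/2}-I)_+=S^{1/2}-I+\rho$. Then \eqref{expand} and \eqref{key2} give
\[
\sum_j\phi_j^2\gamma_j+\|\phi K\|_2^2
\le2\|\phi K\|_2(\|L\|_2+\|\rho\|_2)+\|\beta X^{1/2}\|_2^2 ,
\]
and the claim follows from \eqref{Lbound}.

(iii) Take $s=1$ and $X=S^{1/2}-I$. By \eqref{expand} and \eqref{key}, the sum
in (iii) equals
\[
2\Re\ip{\phi K}{L}_2+2\Re\ip{K\psi}{\beta X}_2
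+\ip{\phi K}{\phi KX}_2-\ip{K\psi}{K\psi X}_2 .
\]
Now use \eqref{Lbound} and $\|\phi K-K\psi\|_2\le\eps(\phi)$.
\end{proof}

Part (i) with $s=1$ is the first assertion of Theorem~\ref{th:hardy}(a). With
$s=\sqrt A$ and $\nu_j=0$ it is the first assertion of
Theorem~\ref{th:hardy}(b).

\begin{proof}[Proof of Theorem~\ref{th:main}(c)]
We may assume that one side of \eqref{balance} is finite. Let $\phi$ run
through the test sequences given by recurrence. We claim that
$\|K\|_2<\infty$. This is clear if the right side is finite. If the left side
is finite, it follows from Lemma~\ref{le:local}(ii) and Fatou's lemma.

Since $\phi$ and $\psi$ tend strongly to the identity, we get
$\|\phi K-K\psi\|_2\to0$. By Lemma~\ref{le:local}(iii), the two sides of
\eqref{balance}, with weights $\phi_j^2$ inserted, have difference tending to
zero. Each weighted sum tends to the unweighted one, because its terms are
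non-negative and $1\ge\phi_j\to1$.
\end{proof}

If $\gamma\ge0$, then \eqref{balance} forces $h_j=h^0_j$ for all $j$. If
$A_e>1$, then $\rho$ has finite rank. This proves the sufficiency in
Theorem~\ref{th:main}(a) and (b).

\medskip\noindent
\textbf{Remark.} Part (b) of both theorems remains true when the competitors
are orthonormal systems in a larger Hilbert space. Indeed, \eqref{key2} and
\eqref{square} only need $V^*V\le I$. They therefore apply to the projections
$h_j'$ of the $h_j$ onto $\Hs$, for which
$\gamma_j'+(1-s)\nu_j'=\gamma_j+s\|h_j-h_j'\|^2$. This gives the Hardy
inequality. If $G$ is recurrent and $\gamma\ge0$, then \eqref{square} and
\eqref{Lbound} give $h_j=h_j'=h^0_j$.

\subsection{The problem in the transient case}\label{ss:trans}

We look for better frames of the form
\begin{equation}\label{rot}
h_j=U^*e^{\Omega}e_j ,
\end{equation}
with $\Omega$ bounded and skew-adjoint on $\ell^2(J)$. These frames are
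normalized tight, and they are orthonormal bases if $(g_j)$ is a Riesz basis.
The next lemma provides a good direction $\Omega_0$ for each test sequence. Its
first part is a variant of the Powers--St\o rmer inequality~\cite{PS}.

\begin{lemma}\label{le:dir}
Let $F$ be a self-adjoint contraction on $\ell^2(J)$ and $\phi$ a test
sequence. There are a skew-adjoint $\Omega_0$ with $\|\Omega_0\|\le2$ and a
number $\delta\ge\En_F(\phi)$ such that
\[
2\Re\ip{F\phi}{\Omega_0\phi}_2=\delta,\qquad
\|\Omega_0\phi\|_2^2+\|\Omega_0F\phi\|_2^2\le4\delta .
\]
If the matrix $(|F_{jk}|)$ is also a contraction, we can arrange that
$|(\Omega_0)_{jk}|\le|F_{jk}|$.
\end{lemma}

\begin{proof}
Let $R=(I-iF)^{-1}$ and let $Z=(I+iF)R$, which is unitary. Then $Z+I=2R$ and
$Z-I=2iRF$. Put
\[
\phi'=Z\phi Z^*,\qquad\Sigma=\phi+\phi',\qquad\Delta=\phi-\phi',\qquad
\delta=\|\Delta\|_2^2=\|[\phi,Z]\|_2^2 .
\]
From $[\phi,Z]=2iR[\phi,F]R$ and $\|R^{-1}\|^2\le2$ we get
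$\delta\ge\En_F(\phi)$.

The operator $\Sigma$ has finite rank and $-\Sigma\le\Delta\le\Sigma$. Therefore
\[
\Theta=2\int_0^\infty e^{-t\Sigma}\Delta e^{-t\Sigma}\,dt
\]
is a self-adjoint contraction with $\Sigma\Theta+\Theta\Sigma=2\Delta$. Taking
Hilbert--Schmidt norms and using $\tr(\Theta\Sigma\Theta\Sigma)\ge0$, we obtain
$\|\Theta\Sigma\|_2^2\le2\delta$. Let $\Omega_0=2iR^*\Theta R$. Then
\begin{align*}
2\Re\ip{F\phi}{\Omega_0\phi}_2&=-\Re\ip{\Theta(Z+I)\phi}{(Z-I)\phi}_2
=\tr\big(\Theta(\phi^2-\phi'^2)\big)\\
&=\tfrac12\tr\big(\Theta(\Sigma\Delta+\Delta\Sigma)\big)=\delta .
\end{align*}
By $\|R\|\le1$ and the parallelogram law,
\begin{align*}
\|\Omega_0\phi\|_2^2+\|\Omega_0F\phi\|_2^2
&\le\|\Theta(Z+I)\phi\|_2^2+\|\Theta(Z-I)\phi\|_2^2\\
&=2\|\Theta\phi'\|_2^2+2\|\Theta\phi\|_2^2
=\|\Theta\Sigma\|_2^2+\|\Theta\Delta\|_2^2\le3\delta .
\end{align*}

For the last assertion take instead $\delta=\En_F(\phi)$ and
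$(\Omega_0)_{kj}=F_{kj}(\phi_j-\phi_k)/(\phi_j+\phi_k)$, with $0/0=0$. This is
a skew-adjoint contraction. Symmetrizing in $j$ and $k$ gives
$2\Re\ip{F\phi}{\Omega_0\phi}_2=\delta$ and $\|\Omega_0\phi\|_2^2\le\delta/2$.
Finally
$\|\Omega_0F\phi\|_2\le\|\Omega_0\phi\|_2+\|[F,\phi]\|_2
\le(1+2^{-1/2})\sqrt\delta$, and $\frac12+(1+2^{-1/2})^2<4$.
\end{proof}

\begin{proposition}\label{pr:rot}
Let $E=G^{1/2}-P$ and $\kappa=1$. For a Riesz basis we also allow $E=G^{1/2}$
and $\kappa=0$. Let $m>0$ satisfy $m\ge\|E\|$, and let $w$ be a Hardy weight for
$E$. Then some frame of the form \eqref{rot} satisfies
\[
\gamma_j\ge\frac{w_j}{8(m+2\kappa)}\qquad\text{for all }j .
\]
If $m$ also bounds the norm of $(|E_{jk}|)$, we can arrange that
$|\Omega_{jk}|\le|E_{jk}|/m$.
\end{proposition}

\begin{proof}
In both cases
$\gamma_j=2\Re\ip{Ee_j}{(e^\Omega-I)e_j}-\kappa\|h_j-h^0_j\|^2$. We have
$\|h_j-h^0_j\|\le\|\Omega e_j\|$ and
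\[
e^\Omega-I=\Omega+\Omega\Big(\int_0^1(1-t)e^{t\Omega}dt\Big)\Omega ,
\]
where the integral has norm at most $1/2$. With $F=E/m$ it follows that
\[
\gamma_j\ge\Gamma_j(\Omega):=2m\Re\ip{Fe_j}{\Omega e_j}
-\Big(\kappa+\frac m2\Big)\big(\|\Omega e_j\|^2+\|\Omega Fe_j\|^2\big).
\]
Let $\mathcal O$ be the set of skew-adjoint contractions. For the last
assertion, require also $|\Omega_{jk}|\le|F_{jk}|$. In the weak operator
topology $\mathcal O$ is compact and convex, and each $\Gamma_j$ is concave and
upper semicontinuous.

Put $r_j=w_j/(8m+16\kappa)$ and $t=m/(4m+8\kappa)$. Given a test sequence
$\phi$, take $\Omega_0$ from Lemma~\ref{le:dir}. Then
$t\Omega_0\in\mathcal O$ and
\begin{equation}\label{weighted}
\sum_j\phi_j^2\,\Gamma_j(t\Omega_0)\ge\big(mt-2(m+2\kappa)t^2\big)\delta
\ge\frac{\En_E(\phi)}{8(m+2\kappa)}\ge\sum_j\phi_j^2r_j .
\end{equation}
For a finite $J_0\subset J$, consider the set of $x\in\R^{J_0}$ for which some
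$\Omega\in\mathcal O$ satisfies $x_j\le\Gamma_j(\Omega)$ for all $j\in J_0$. It
is closed, convex, and stable under decreasing the coordinates. A linear
functional strictly separating $(r_j)_{j\in J_0}$ from it would therefore have
non-negative coefficients $\phi_j^2$, contradicting \eqref{weighted}. Thus the
compact sets $\{\Omega\in\mathcal O:\Gamma_j(\Omega)\ge r_j\}$ have the finite
intersection property. Any common point proves the proposition.
\end{proof}

We can now finish the proof of Theorem~\ref{th:hardy}. In (b) take $E=G^{1/2}$
and $m=\sqrt B$. By Lemma~\ref{le:basic}(a), $w/(4B)$ is a Hardy weight for
$E$, and the proposition applies. In (a) take $E=G^{1/2}-P$ and
$m=2\sqrt B-2$. Then $G=f(E)$, where $f(0)=0$ and $f(x)=(1+x)^2$ for $x\ne0$.
On $\{0\}\cup[\sqrt A-1,\sqrt B-1]$ this function has Lipschitz constant at
most $l=2\sqrt B/(1-A^{-1/2})$. Apply the proposition to $w/l^2$.

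More generally, suppose that $1$ is not in the essential spectrum of $S$. Then
$f$ is Lipschitz on the spectrum of $E=G^{1/2}-P$, and $G-f(E)$ has finite
rank. By Lemma~\ref{le:basic},
\begin{equation}\label{GE}
G\text{ transient}\ \Longrightarrow\
E\text{ has a Hardy weight }w\ge0,\ w\ne0 .
\end{equation}
Together with Proposition~\ref{pr:rot} and Theorem~\ref{th:hardy}(b), this
proves the necessity of recurrence in Theorem~\ref{th:main}(a) for $A_e>1$, and
in Theorem~\ref{th:main}(b).

The factor $4$ in Theorem~\ref{th:hardy}(b) is sharp. Extend the example
\eqref{two} by an orthonormal sequence, and let $\phi_1^2=p$, $\phi_2^2=q$. Then
$A=(1-\eta)^2$, $\En_G(\phi)=8\eta^2(\sqrt p-\sqrt q)^2$, and
\[
\max_\theta(p\gamma_1+q\gamma_2)=2\sqrt{(p+q)^2+\eta^2(p-q)^2}-2(p+q).
\]
The quotient of this maximum by $\En_G(\phi)$ tends to $1/4$ when first
$\eta\to0$ and then $q\to p$.

\medskip\noindent
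\textbf{Example.} Let a Riesz basis $(g_j)$ be the orbit of a vector $g$ under
a projective unitary representation of a countable group $J$. By Kesten's
theorem~\cite{Kes}, a symmetric random walk on a group has a spectral gap if
and only if its steps generate a non-amenable subgroup. Hence
Theorem~\ref{th:hardy}(b) shows that an orthonormal basis with
$\sup_j\|g_j-h_j\|<\|g-S^{-1/2}g\|$ exists if and only if
$\{j:\ip{g}{g_j}\ne0\}$ generates a non-amenable subgroup. By Han's
theorem~\cite{Han1}, such a basis is never an orbit of the representation.

\subsection{The problem for small frame bounds}\label{ss:small}

It remains to treat $A_e<1$. We first shrink the canonical tight frame, and
then restore tightness with the following lemma.

\begin{lemma}\label{le:complete}
Let $(f_j)$ have an analysis operator $D$ with $\|D\|\le1$. Let $w_j\ge0$ and
$\sum_jw_j=\infty$. Then there is a normalized tight frame $(h_j)$ with
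$\|g_j-h_j\|^2\le\|g_j-f_j\|^2+w_j$ for all $j$.
\end{lemma}

\begin{proof}
Choose disjoint finite sets $J_1,J_2,\dots$ on which $w>0$ and such that
$W_n=\sum_{j\in J_n}w_j\ge\max(64,8\|C-D\|^2)$. Let $\mathcal T$ be the set of
all $\theta:\bigcup_nJ_n\to[0,1]$ with $\sum_{j\in J_n}\theta_jw_j\ge W_n/2$
for every $n$. It is convex and compact in the product topology. For
$\theta\in\mathcal T$ define orthonormal vectors
\[
\xi_n=\frac1{N_n}\sum_{j\in J_n}\theta_j\sqrt{w_j}\,e_j,\qquad
N_n^2=\sum_{j\in J_n}\theta_j^2w_j\ge\frac{W_n}4\ge16 ,
\]
where we used the Cauchy--Schwarz inequality. Let $Y$ be the isometry taking a
fixed orthonormal basis of $\Hs$ to $(\xi_n)$, and let $\Pi=YY^*$. Then
\[
V=(I-\Pi)D+Y\big(I-D^*(I-\Pi)D\big)^{1/2}
\]
is an isometry, so $h_j=V^*e_j$ is a normalized tight frame. Since
$V-D=\Pi(V-D)$, we have $h_j=f_j$ outside $\bigcup_nJ_n$, and
\[
h_j-f_j=\xi_n(j)\,y_n\quad(j\in J_n),\qquad y_n=(V-D)^*\xi_n,\quad\|y_n\|\le2 .
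\]

For $j\in J_n$ put $b_j=|\ip{g_j-f_j}{y_n}|$ and
$\theta_j'=\sqrt{w_j}/\max(\sqrt{w_j},b_j)$. The projection $\Pi$, and hence
the square root in $V$, is strongly continuous in $\theta$. So
$\theta\mapsto\theta'$ is continuous. We have $\theta_j'=1$ unless $w_j<b_j^2$,
and
\[
\sum_{j\in J_n}b_j^2\le4\|C-D\|^2\le W_n/2 .
\]
Thus $\theta'\in\mathcal T$, and the Schauder--Tychonoff theorem gives a fixed
point. At this point $\xi_n(j)b_j\le w_j/4$ and $\xi_n(j)^2\le w_j/16$, whence
$\|g_j-h_j\|^2\le\|g_j-f_j\|^2+w_j/2+w_j/4$.
\end{proof}

Suppose $\|\rho\|_2=\infty$, as is the case when $A_e<1$. For
$f_j=(I-\rho)h^0_j$ we have $g_j-f_j=(S^{1/2}-I)_+h^0_j$, and therefore
\[
\|g_j-h^0_j\|^2=\|g_j-f_j\|^2+\|\rho h^0_j\|^2,\qquad
\sum_j\|\rho h^0_j\|^2=\|\rho\|_2^2=\infty .
\]
The lemma with $w_j=\frac12\|\rho h^0_j\|^2$ gives a normalized tight frame
with
\begin{equation}\label{shrink}
\gamma_j\ge\tfrac12\|\rho h^0_j\|^2\qquad\text{for all }j .
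\end{equation}
This completes the proof of Theorem~\ref{th:main}.

\section{A Fan--Hoffman theorem for irregular Gabor frames}\label{s:gabor}

Let $(g,\Lambda)$ be a Gabor frame for $L^2(\R^d)$, with no assumption on
$\Lambda$. The upper frame bound implies that the number of points of $\Lambda$
in a unit ball is uniformly bounded~\cite{CDH}. Let
$u_0(t)=2^{d/4}e^{-\pi|t|^2}$ and $u_z=\pi(z)u_0$. Then
$f\mapsto\ip{f}{u_z}$ is an isometry into $L^2(\R^{2d})$, see~\cite{Gro}.

As for the Gabor molecules of~\cite{BCHL}, we say that a family $(f_\lambda)$
has \emph{envelope} $H$ if $|\ip{f_\lambda}{u_z}|\le H(z-\lambda)$ for all
$\lambda$ and $z$. Every Gabor system has an envelope in $L^2$, namely
$H(z)=|\ip{g}{u_z}|$. When $d=1$ and $tg,\omega\hat g\in L^2$, this envelope
satisfies
\begin{equation}\label{moment}
\int(1+|z|^2)H(z)^2\,dz<\infty .
\end{equation}

\begin{theorem}\label{th:gabor}
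Let $(g,\Lambda)$ be a Gabor frame and $(h_\lambda)_{\lambda\in\Lambda}$ a
normalized tight frame for $L^2(\R^d)$.
\begin{itemize}
\item[(a)] If $(h_\lambda)$ has an envelope in $L^2$, then as $R\to\infty$,
uniformly in $y\in\R^{2d}$,
\[
\sum_{|\lambda-y|\le R}
\big(\gamma_\lambda+\|S^{1/4}(h_\lambda-h^0_\lambda)\|^2\big)=o(R^{2d}).
\]
If instead \eqref{adm} holds, then
$\sum_{|\lambda-y|\le R}\gamma_\lambda\le o(R^{2d})$, again uniformly.
\item[(b)] Let $d=1$ and $tg,\omega\hat g\in L^2(\R)$. Then $G$ is recurrent.
Identity \eqref{balance} holds if $(h_\lambda)$ satisfies \eqref{adm} or has an
envelope satisfying \eqref{moment}. In particular $(h^0_\lambda)$ is optimal
among all these frames.
\end{itemize}
\end{theorem}

For two Gabor frames on one lattice, all terms of the first sum in (a) are
equal, so they vanish. This gives the first inequality in \eqref{JS}, with an
exact remainder (compare the computation in~\cite{JHM}). The second inequality
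follows by applying the first to $-h$, since $\|h\|=\|S^{-1/2}g\|$. The
alternative hypotheses in (a) cannot both be dropped. If $\Lambda$ is a lattice
and $\rho\ne0$, the right side of \eqref{shrink} is a positive constant.

For the proof we need the following estimate.

\begin{lemma}\label{le:env}
Let $(g_\lambda)$ have envelope $H$, let $\phi:\R^{2d}\to[0,1]$ be a Borel
function with compact support, and put
\[
Q(\phi)=\int H(z)^2\sum_{\lambda\in\Lambda}
|\phi(\lambda+z)-\phi(\lambda)|^2\,dz .
\]
Then the restriction of $\phi$ to $\Lambda$ satisfies $\En_G(\phi)\le cQ(\phi)$.
If $H$ is also an envelope of $(h_\lambda)$, then $\eps(\phi)^2\le cQ(\phi)$.
\end{lemma}

\begin{proof}
Let $\Psi f=\int\phi(z)\ip{f}{u_z}u_z\,dz$. For $N:L^2\to\ell^2(\Lambda)$ write
$\partial N=\phi N-N\Psi$. We have
\[
(\partial C)^*e_\lambda
=\int\big(\phi(\lambda)-\phi(z)\big)\ip{g_\lambda}{u_z}u_z\,dz ,
\]
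so $\|\partial C\|_2^2\le Q(\phi)$. The first claim follows from
$[\phi,G]=(\partial C)C^*-C(\partial C)^*$.

Under the second hypothesis, $\|\partial V\|_2^2\le Q(\phi)$ in the same way.
Write $U=f(G)C$, where $f(0)=0$ and $f(t)=t^{-1/2}$ on $[A,B]$. Then
$\partial U=[\phi,f(G)]C+f(G)\partial C$, so $\|\partial U\|_2^2\le cQ(\phi)$
by Lemma~\ref{le:basic}(a). Finally
$\phi K-K\psi=\partial V-\partial U-KU^*\partial U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gabor}]
When both frames have an envelope, let $H$ be the maximum of the two.

(a) Let $\phi$ be the indicator function of the ball with centre $y$ and radius
$R\ge1$. The inner sum in $Q(\phi)$ is at most $cR^{2d-1}\min(R,1+|z|)$. By
dominated convergence $Q(\phi)=o(R^{2d})$, uniformly in $y$. Also
$\|\phi K\|_2^2\le cR^{2d}$. The two claims now follow from Lemma~\ref{le:env}
and parts (iii) and (ii) of Lemma~\ref{le:local}.

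(b) For $R\ge2$ let $\phi(z)=\min\big(1,(2-\log|z|/\log R)_+\big)$. Its
gradient is bounded by the function $l(z)$ that equals $(|z|\log R)^{-1}$ for
$R\le|z|\le R^2$ and vanishes elsewhere. Since $\Lambda$ lies in the plane,
$\sum_\lambda l(\lambda+y)^2\le c/\log R$ uniformly in $y$. From
\[
|\phi(\lambda+z)-\phi(\lambda)|^2\le|z|^2\int_0^1l(\lambda+tz)^2\,dt
\]
and \eqref{moment} we get $Q(\phi)\le c/\log R$. Hence $G$ is recurrent, and
Theorem~\ref{th:main}(c) applies.

If $(h_\lambda)$ has an envelope satisfying \eqref{moment}, then
$\eps(\phi)\to0$. If one side of \eqref{balance} is finite,
Lemma~\ref{le:local}(iii) shows that $\|\phi K\|_2$ stays bounded. We conclude
as in the proof of Theorem~\ref{th:main}(c).
\end{proof}

The proof of recurrence used only the upper frame bound. By the remark in
Subsection~\ref{ss:rec}, the L\"owdin orthogonalization of any Gabor Riesz
sequence in $L^2(\R)$ with $tg,\omega\hat g\in L^2$ is therefore optimal among
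all orthonormal systems.

The order of decay required in Theorem~\ref{th:gabor}(b) is sharp.

\begin{proposition}\label{pr:sharp}
Let $\Lambda=a\Z\times b\Z$ with $a,b>0$ and $ab<1$. There is a Gabor frame
$(g,\Lambda)$ with $A>1$ and $|t|^\sigma g,\ |\omega|^\sigma\hat g\in L^2$ for
all $0\le\sigma<1$, for which some normalized tight frame has
$\gamma_\lambda>0$ at every $\lambda$.
\end{proposition}

\begin{proof}
By the theorem of Lyubarskii and Seip--Wallst\'en, $(u_0,\Lambda)$ is a frame,
see~\cite{Gro}. Let $\alpha_0=1$, let $\alpha_\mu=\eta k2^{-k}$ if
$\mu=(2^ka,0)$ or $\mu=(0,2^kb)$ with $k\ge1$, and let $\alpha_\mu=0$
otherwise. Put $g=\sum_\mu\alpha_\mu u_\mu$. For small $\eta>0$ its analysis
operator is close in norm to that of $u_0$, so $g$ generates a frame. The decay
conditions hold because $\sum_kk2^{-k}2^{\sigma k}<\infty$.

Let $\lambda\ne0$ and $\alpha_\lambda\ne0$. In the expansion of
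$\ip{g}{\pi(\lambda)g}$, the term indexed by $(\mu,\mu')$ has modulus
$\alpha_\mu\alpha_{\mu'}e^{-\pi|\mu-\mu'-\lambda|^2/2}$. The term $(\lambda,0)$
equals $\alpha_\lambda$. The terms with $|\mu-\mu'-\lambda|\ge|\lambda|/2$
contribute $O(e^{-\pi|\lambda|^2/8})$. In every other term $\mu$ and $\mu'$ are
nonzero and one of them has length at least $|\lambda|/4$. These terms
contribute at most $c\eta\alpha_\lambda$, with $c$ independent of $\eta$ and
$\lambda$. For a fixed small $\eta$ we thus have
$|\ip{g}{\pi(\lambda)g}|\ge\alpha_\lambda/2$ for all $k$ from some $k_0$ on.

Identify $\Lambda$ with $\Z^2$. By Parseval's identity,
\[
\En_G(\phi)\ge c\int_{[-\frac12,\frac12]^2}
|\hat\phi(\theta)|^2q(2^{k_0}\theta)\,d\theta,\qquad
q(\theta)=\sum_{k\ge0}\frac{(k+1)^2}{4^k}\sum_{l=1}^2\sin^2(\pi2^k\theta_l).
\]
Let $r=\max_l|\theta_l|\in(0,\frac12]$. The term with
$\frac14<2^kr\le\frac12$ shows that $q(\theta)\ge cr^2\log^2(1/r)$. So the
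periodic function $1/q$ is locally integrable. By the Cauchy--Schwarz
inequality, $\phi_\lambda^2\le c\,\En_G(\phi)$ for all $\lambda$. Hence $G$ has
a strictly positive Hardy weight. Multiply $g$ by a constant so that $A>1$, and
apply Theorem~\ref{th:hardy}(a).
\end{proof}

\section{A transience theorem for Gabor frames in higher dimensions}
\label{s:high}

The Gram matrix of a Gabor frame can be recurrent in any dimension, as
orthonormal Gabor bases show. For Schwartz windows a trace formula rules this
out.

\begin{theorem}\label{th:high}
Let $d\ge2$ and let $(g,\Lambda)$ be a Gabor frame for $L^2(\R^d)$, with $g$ in
the Schwartz class and $\Lambda$ arbitrary. Then $G$ is transient.
\end{theorem}

\begin{corollary}\label{co:dim}
Let $(g,\Lambda)$ be a Gabor frame for $L^2(\R^d)$ with a Schwartz window.
\begin{itemize}
\item[(a)] If $A_e>1$, then $(h^0_\lambda)$ is optimal among all normalized
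tight frames if and only if $d=1$.
\item[(b)] If $1$ is not in the essential spectrum of $S$, then
$(h^0_\lambda)$ is optimal among the normalized tight frames with a rapidly
decreasing envelope if and only if $d=1$.
\end{itemize}
\end{corollary}

\subsection{A trace formula}\label{ss:trace}

Put $n=2d$ and order the coordinates as
$z=(z_1,\dots,z_n)=(x_1,\omega_1,\dots,x_d,\omega_d)$. An operator $N$ from
$L^2(\R^d)$ or $\ell^2(\Lambda)$ to one of these spaces has the kernel
$N(z,z')=\ip{Nu_{z'}}{u_z}$, where in $\ell^2(\Lambda)$ we read $e_\lambda$ for
$u_\lambda$. Kernels compose by integration or summation. For
$\alpha\subset\{1,\dots,n\}$ let $\Al_\alpha$ be the class of operators with
\[
|N(z,z')|\le c_r\Big(1+|z-z'|+\sum_{p\in\alpha}|z_p|\Big)^{-r}
\qquad\text{for all }r>0 .
\]
We write $\Al$, $\Al_p$ and $\Al_{\rm all}$ when $\alpha$ is $\emptyset$,
$\{p\}$ and $\{1,\dots,n\}$. These classes are closed under adjoints, and
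\[
\Al_\alpha\Al_{\alpha'}\subset\Al_{\alpha\cup\alpha'}
=\Al_\alpha\cap\Al_{\alpha'} .
\]
Operators in $\Al_{\rm all}$ have integrable kernels and are of trace class.
Their trace is the integral of the kernel over the diagonal. Here and below,
the constants $c_r$ obtained depend only on those of the given operators.

Since $g$ is a Schwartz function, $C$ and $G$ belong to $\Al$. A matrix $N$ on
$\Lambda$ belongs to $\Al$ exactly when
$\theta\mapsto(e^{i\theta\cdot(\lambda-\mu)}N_{\lambda\mu})$ is smooth in the
operator norm. This property is preserved by the holomorphic functional
calculus (compare~\cite{Jaf}). As the spectrum of $G$ lies in
$\{0\}\cup[A,B]$, we conclude that $P$, $G^{1/2}$ and $U$ belong to $\Al$.

Fix a smooth real function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$
on $[1,\infty)$. On $\ell^2(\Lambda)$ let $M_p$ be multiplication by
$\chi(\lambda_p)$. On $L^2(\R^d)$ let $M_{2l-1}$ be multiplication by
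$\chi(t_l)$, and let $M_{2l}$ be the Fourier multiplier $\chi(\omega_l)$. We
claim that
\begin{equation}\label{switch}
M_p\in\Al,\qquad M_pN-NM_p\in\Al_p\quad\text{for all }N\in\Al .
\end{equation}
The functions $t\mapsto(\chi(t_l+x)-\chi(x))u_0(t)$, $x\in\R$, are bounded in
the Schwartz space, and their $L^2$ norms decrease rapidly in $x$. Together
with the same fact on the Fourier side, this shows that the kernel
$\ip{(M_p-\chi(z'_p))u_{z'}}{u_z}$ satisfies the estimates of $\Al_p$. Hence
$M_p\in\Al$, and up to such kernels $M_pN-NM_p$ has the kernel
$(\chi(z_p)-\chi(z'_p))N(z,z')$. The latter vanishes unless
$|z_p|\le1+|z-z'|$, which proves \eqref{switch}. In particular
\begin{equation}\label{psip}
\psi_p:=U^*M_pU\in M_p+\Al_p,\qquad\beta_p:=(I-P)M_pU\in\Al_p .
\end{equation}

For bounded operators on $L^2(\R^d)$ put
\begin{align}
[T_1,\dots,T_n]&=\sum_\sigma\sgn(\sigma)\,T_{\sigma(1)}\cdots T_{\sigma(n)}
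\notag\\
&=2^{-d}\sum_\sigma\sgn(\sigma)\,[T_{\sigma(1)},T_{\sigma(2)}]\cdots
[T_{\sigma(n-1)},T_{\sigma(n)}],\label{pairs}
\end{align}
where $\sigma$ runs over all permutations. If $T_0$ has finite rank, then
\begin{equation}\label{parts}
\tr\big(T_0[T_1,T_2,\dots,T_n]\big)=-\tr\big(T_1[T_0,T_2,\dots,T_n]\big).
\end{equation}
Indeed, cyclic permutations of $n+1$ objects are even. So both sides equal the
trace of the antisymmetrized product of $T_0,\dots,T_n$, divided by $n+1$.

The next formula is of the type studied by Helton and Howe~\cite{HH}. For
versions with switch functions see Kitaev~\cite{Kit} and Ludewig and
Thiang~\cite{LT}. We prove the case we need.

\begin{lemma}\label{le:trace}
If $T_p\in M_p+\Al_p$ for all $p$, then $[T_1,\dots,T_n]\in\Al_{\rm all}$ and
\[
\tr[T_1,\dots,T_n]=d!\,(i/2\pi)^d .
\]
\end{lemma}

\begin{proof}
By \eqref{switch}, $[T_p,T_q]\in\Al_p\cap\Al_q$, so the first claim follows
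from \eqref{pairs}. It remains true if one $T_p$ lies in $\Al_p$ instead. We
show that the trace is then zero, say for $p=1$. Apply \eqref{parts} with
$T_0=U^*1_{\{|\lambda|\le R\}}U$ and let $R\to\infty$. Since $T_0\to I$
strongly, the left side tends to $\tr[T_1,\dots,T_n]$. The commutators
$[T_0,T_q]$ lie in $\Al_q$ uniformly in $R$ and tend strongly to zero. By
\eqref{pairs}, the operator $T_1[T_0,T_2,\dots,T_n]$ lies in $\Al_{\rm all}$
uniformly in $R$, and its kernel tends to zero pointwise. So its trace tends to
zero.

By multilinearity we may now assume $T_p=M_p$ for all $p$. The only nonzero
commutators are then $\pm[M_{2l-1},M_{2l}]$. Hence $[M_1,\dots,M_n]$ is $d!$
times the $d$-th tensor power of the operator on $L^2(\R)$ with integral kernel
\[
\frac{i}{2\pi}\,\frac{\chi(t)-\chi(t')}{t-t'}
\int\chi'(\omega)e^{2\pi i\omega(t-t')}\,d\omega .
\]
This is a Schwartz function of $(t,t')$, with integral $i/2\pi$ over the
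diagonal.
\end{proof}

\subsection{Transience of the Gram matrix}\label{ss:proofhigh}

\begin{proof}[Proof of Theorem~\ref{th:high}]
For $y\in\Z^n$ define $\psi_p^y$ and $\beta_p^y$ as in \eqref{psip}, with
$\chi(\lambda_p-y_p)$ in place of $\chi(\lambda_p)$. The estimates of
Subsection~\ref{ss:trace} hold for these operators with $|z_p-y_p|$ in place of
$|z_p|$, and with constants independent of $y$. Denote the corresponding
classes by $\Al^y_\alpha$. For a test sequence $\phi$, let $\psi$ and $\beta$
be as in Subsection~\ref{ss:rec}, and put
\[
v(y)=\tr\big(\psi\,[\psi_1^y,\dots,\psi_n^y]\big),\qquad y\in\Z^n .
\]
This function decreases rapidly, because $\psi\in\Al_{\rm all}$ and the bracket
lies in $\Al^y_{\rm all}$.

Let $y'=y+(1,0,\dots,0)$ and $T=\psi_1^y-\psi_1^{y'}\in\Al_1^y$. By
\eqref{parts},
\[
v(y)-v(y')=-\tr\big(T[\psi,\psi_2^y,\dots,\psi_n^y]\big).
\]
Expand the bracket by \eqref{pairs}. In each term $\psi$ occurs in exactly one
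commutator. Since diagonal matrices commute, this commutator is, up to sign,
\[
[\psi,\psi_q^y]=(\beta_q^y)^*\beta-\beta^*\beta_q^y .
\]
The factor $T$ gives decay in the first coordinate, $\beta_q^y$ gives decay in
the $q$-th, and the other commutators give decay in all remaining coordinates.
By cyclicity of the trace, $v(y)-v(y')$ is therefore a sum of a fixed number of
terms $\tr(\beta N)$ and their complex conjugates. Here $N\in\Al^y_{\rm all}$,
with constants independent of $y$ and $\phi$. Consequently
\[
|v(y)-v(y')|\le c\sum_\lambda(1+|\lambda-y|)^{-n-1}\|\beta^*e_\lambda\| .
\]
The same holds in the other coordinate directions. Schur's test and
\eqref{blocks} give
\[
\sum_{|y-y'|=1}|v(y)-v(y')|^2\le c\|\beta\|_2^2\le c\,\En_G(\phi).
\]

Since $n\ge3$, the function $|\theta|^{-2}$ is integrable on
$[-\frac12,\frac12]^n$. By the Cauchy--Schwarz inequality and Parseval's
identity,
\[
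|v(0)|^2\le c\int_{[-\frac12,\frac12]^n}|\theta|^2|\hat v(\theta)|^2\,d\theta
\le c\,\En_G(\phi).
\]
If $G$ were recurrent, we could let $\psi\to I$ strongly while
$\En_G(\phi)\to0$. But then $v(0)\to d!\,(i/2\pi)^d\ne0$ by
Lemma~\ref{le:trace}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:dim}]
For $d=1$ both parts follow from Theorem~\ref{th:gabor}(b). Let $d\ge2$. Part
(a) follows from Theorems~\ref{th:high} and~\ref{th:main}(a). For (b), note
that $E=G^{1/2}-P\in\Al$, so the matrix $(|E_{\lambda\mu}|)$ is bounded. By
\eqref{GE} and the last assertion of Proposition~\ref{pr:rot}, there is a frame
\eqref{rot} with $\gamma\ge0$, $\gamma\ne0$ and $\Omega\in\Al$. Its analysis
operator $e^{-\Omega}U$ lies in $\Al$, which means that it has a rapidly
decreasing envelope.
\end{proof}

\noindent
\textbf{Example.} Let $d\ge2$, let $\Lambda$ be a lattice, and let $g$ be a
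multiple of the Gaussian $u_0$ generating a frame with $A>1$. The entries of
$G$ are nonzero and decrease rapidly. So $\En_G$ is comparable to the
nearest-neighbour energy on $\Lambda\cong\Z^n$. For $n\ge3$ and finitely
supported $\phi$, the discrete Hardy inequality (see~\cite{RS,KPP}) states that
\[
\sum_{y\in\Z^n}\frac{\phi(y)^2}{1+|y|^2}
\le c\sum_{|y-y'|=1}|\phi(y)-\phi(y')|^2 .
\]
By Theorem~\ref{th:hardy}(a) there is a normalized tight frame with
\[
\|\pi(\lambda)g-h_\lambda\|^2\le\|g-S^{-1/2}g\|^2-\frac{c}{1+|\lambda|^2}
\qquad\text{for all }\lambda\in\Lambda .
\]
The exponent $2$ cannot be lowered. Indeed, $4\gamma$ must be a Hardy weight,
and the test sequence $\phi_\lambda=(1-|\lambda|/R)_+$ has energy
$O(R^{n-2})$.

\end{document}
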